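\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\D}{\partial}
\newcommand{\al}{\underline{a}}
\newcommand{\au}{\overline{a}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hM}{\widehat{M}}
\DeclareMathOperator{\dist}{dist}

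\title{Concentration in an age-structured population with nonlinear competition. Population cycles and a sharp criterion for selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a renewal equation structured by age and by a trait subject to small mutations, in which birth and death rates depend on the population in a nonlinear and age-dependent way. The Hamilton-Jacobi limit of this model was known for a competition term which an integrating factor removes. In general the population oscillates on the ecological time scale, and the stationary eigenvalue is not the right Hamiltonian.

We first identify the limit for all times, without any stability assumption. Its Hamiltonian is the Lyapunov exponent of a stationary regime generated by the dominant traits. We then derive the canonical equation for a resident population which sits on a stable equilibrium or on a stable cycle. Finally, for regulation through recruitment, we determine exactly when the classical constrained Hamilton-Jacobi equation, and with it the maximization of the reproduction number $R$, is valid for all life histories, with continuous or seasonal breeding. This happens if and only if the stock-recruitment map does not increase the relative entropy. For Ricker's law the threshold is $R=e$, although each trait alone is stable up to $R=e^2$.
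\end{abstract}

\noindent{\bf AMS Class. No:} 35B25, 35F21, 35Q92, 37N25, 92D15.

\section{Introduction}

\subsection{Main results}

We consider a population whose members differ by their age $x$ and by an inherited trait $y\in\R^n$, and in which competition may affect each age differently. Individuals are fertile between the ages $\al>0$ and $\au>\al$, and they disappear at age $\au$. Given $\eps>0$, the density $m_\eps(t,x,y)$ and the \emph{environment} $I_\eps(t)\in\R_+^q$ solve
\begin{equation}\label{model}
\left\{\begin{aligned}
&\eps\D_t m_\eps+\D_x m_\eps+d(x,y,I_\eps(t))\,m_\eps=0,\\
&m_\eps(t,0,y)=\int_{\R^n}\int_{\al}^{\au}M(z)\,b(x,y+\eps z,I_\eps(t))\,m_\eps(t,x,y+\eps z)\,dx\,dz,\\
&I_\eps(t)=\int_{\R^n}\int_0^{\au}\psi(x,y)\,m_\eps(t,x,y)\,dx\,dy,\\
&m_\eps(0,x,y)=m^0_\eps(x,y),\qquad 0<x\le\au .
\end{aligned}\right.
\end{equation}
We call this the \emph{birth flow} model. We treat at the same time the \emph{birth pulse} (or Leslie) model, for species which breed once per season. There, ages are integers, $t\in\eps\mathbb N$, the integrals in $x$ are sums over ages $x\geq1$, and the first line reads $m_\eps(t+\eps,x+1,y)=e^{-d(x,y,I_\eps(t))}m_\eps(t,x,y)$.

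Nordmann and Perthame~\cite{NP}, after~\cite{NPT}, analyzed the limit $\eps\to0$ when competition only adds the total population $\rho_\eps(t)$ to the death rate. Multiplication by $\exp(\frac1\eps\int_0^t\rho_\eps)$ then makes the problem linear. For~\eqref{model} there is no such reduction. The formal answer is that $\eps\ln m_\eps$ tends to the solution of the constrained Hamilton-Jacobi equation
\begin{equation}\label{cHJ}
\D_tu=H(y,\nabla u,I(t)),\qquad \max_{y}u(t,y)=0,\qquad u(0,\cdot)=u^0,
\end{equation}
where $H(y,p,I)$ is the Malthusian exponent in the constant environment $I$, see~\eqref{Lotka}. This takes for granted that $I_\eps$ settles down on the time scale of a generation. But age-dependent competition is a classical source of sustained oscillations~\cite{LG,MR}. Our purpose is to find the correct limit, and to decide when it reduces to~\eqref{cHJ}.

To keep track of oscillations we look at the whole path of the environment around time $t$,
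\[
\omega^t_\eps(s):=I_\eps(t+\eps s).
\]
To a shift-invariant probability $\nu$ on paths we associate the Lyapunov exponent $\cH(\nu;y,p)$ of a linear renewal equation, see~\eqref{defH}. We denote by $\cE(K)$ the set of paths which a population with traits in $K$ can produce in the absence of mutations (Definition~\ref{defE}). Throughout, a \emph{solution} of a Hamilton-Jacobi equation is a function which satisfies it almost everywhere and which, on each strip $[0,T]\times\R^n$, is Lipschitz continuous and uniformly semi-convex in $y$. This is the classical uniqueness class for convex Hamiltonians.

The first result requires nothing of the ecological dynamics, which may be chaotic.

\begin{theorem}[The limit equation]\label{thLimit}
Under the assumptions of section~\ref{secAss}, every sequence $\eps\to0$ has a subsequence along which $\eps\ln m_\eps(t,x,y)\to u(t,y)$ locally uniformly and $dt\,\delta_{\omega^t_\eps}\rightharpoonup dt\,\nu_t$, with the following properties.
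\begin{enumerate}
\item We have $u\le0$, and the population concentrates on $\cS(t):=\{y:u(t,y)=0\}$.
\item For a.e. $t$, the probability $\nu_t$ is shift-invariant and carried by $\cE(\cS(t))$.
\item The function $u$ is the solution of
\begin{equation}\label{HJ}
\D_tu=\cH(\nu_t;y,\nabla u),\qquad u(0,\cdot)=u^0 .
\end{equation}
\item For a.e. $t$, $\cH(\nu_t;\cdot,0)$ vanishes on $\cS(t)$. If every trait is viable, that is $H(\cdot,0,0)\ge0$, then $\max u(t,\cdot)=0$ for all $t$.
\end{enumerate}
\end{theorem}

The second result closes the equation as long as one trait dominates.

\begin{theorem}[Canonical equation on equilibria and on cycles]\label{thCanon}
Assume moreover, in the sense of section~\ref{secCanonAss}, that each trait $\xi$ of an open set $Y$, when alone, has a stable equilibrium or a stable cycle $\cA(\xi)$, and that the population starts at a trait $\bar y^0\in Y$, in the basin of $\cA(\bar y^0)$. Let $\nu[\xi]$ be the law of the environment along $\cA(\xi)$. Then the problem
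\begin{equation}\label{closed}
\D_tu=\cH(\nu[\bar y(t)];y,\nabla u),\qquad \bar y(t)=\operatorname{argmax}u(t,\cdot),\qquad u(0,\cdot)=u^0,
\end{equation}
has a unique classical solution with a single non-degenerate maximum point in $Y$, on a maximal interval $[0,T^*)$, $T^*>0$. For $0<t<T^*$, the whole family $\eps\ln m_\eps$ converges to $u$, we have $\cS(t)=\{\bar y(t)\}$, the $L^1$ distance from $\int m_\eps(t,\cdot,y)dy$ to $\cA(\bar y(t))$ tends to $0$, and
\begin{equation}\label{canon}
\frac{d}{dt}\bar y(t)=\big(-D^2u(t,\bar y(t))\big)^{-1}\,\nabla_y\cH(\nu[\bar y(t)];y,0)\big|_{y=\bar y(t)} .
\end{equation}
\end{theorem}

The third result is global in time and allows polymorphism. It concerns the standard \emph{stock-recruitment} regulation, in which $I_\eps$ is the number of eggs and each egg survives with probability $\phi(I_\eps)$:
\begin{equation}\label{recruit}
q=1,\qquad b=\phi(I)\,b_0(x,y),\qquad d=d_0(x,y),\qquad \psi=b_0\,\mathbf 1_{[\al,\au]}(x).
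\end{equation}
Here $\phi>0$ is smooth, $\phi(0)=1$, $\phi'<0$, and $I\phi(I)$ is bounded. By a \emph{life history} we mean a choice of birth flow or birth pulses, and of $\al,\au,b_0,d_0$. Its reproduction number is
\[
R(y):=\int_{\al}^{\au}k_0(a,y)\,da,\qquad k_0(a,y):=b_0(a,y)\,e^{-\int_{[0,a)}d_0(x,y)dx}.
\]
For a number $R>1$, we introduce the stock-recruitment map, its positive fixed point, and the entropy relative to this point (up to an additive constant):
\[
F_R(I):=R\,I\phi(I),\qquad I_R:=\phi^{-1}(1/R),\qquad V_R(I):=I-I_R\ln I .
\]

\begin{theorem}[A sharp criterion for selection]\label{thSharp}
Fix $\phi$ and an open interval $J\subset(1,\infty)$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $V_R(F_R(I))\le V_R(I)$ for all $R\in J$ and $I>0$.
\item[(ii)] For every life history such that $R(\cdot)$ takes its values in $J$, and all data as in section~\ref{secAss}, $\eps\ln m_\eps\to u$ locally uniformly and $I_\eps\to I$ in $L^1_{loc}(\R_+)$, where $(u,I)$ is the unique solution of~\eqref{cHJ} with $I\geq0$ nondecreasing.
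\end{enumerate}
When they hold, $R(\cdot)$ equals $1/\phi(I(t))$ on $\cS(t)$ for a.e. $t$, and this value increases to $\sup R$ as $t\to\infty$.

When (i) fails, there is a birth pulse life history with $R(\cdot)$ valued in $J$, and there are initial data, for which traits with different reproduction numbers coexist on a time interval independent of $\eps$. In that case no subsequence of $I_\eps$ converges in $L^1_{loc}$, and no limit of $\eps\ln m_\eps$ solves~\eqref{cHJ}.
\end{theorem}

\begin{corollary}\label{corRicker}
If $I\phi(I)$ is nondecreasing, as for the Beverton-Holt law $\phi=1/(1+I)$, then (ii) holds with $J=(1,\infty)$. For Ricker's law $\phi=e^{-I}$, (ii) holds if and only if $\sup J\le e$.
\end{corollary}

The value $e$ cannot be seen on a single trait. In a monomorphic population, $I$ is an average of past values of $F_R(I)$, and it classically inherits the stability of the map $F_R$ (compare~\cite{FG}). For Ricker's law this gives stability for $R<e^2$, whatever the life history. Thus, for $e<R<e^2$, competition goes through one variable and every trait alone is stable, and still~\eqref{cHJ} can be wrong.

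Let us state the limits of these results. The cycles which prove the necessity of (i) use birth pulses, and we do not claim that they are stable. Within the birth flow class alone, we prove that (i) is sufficient and leave its necessity open. Also, in contrast with~\cite{NP}, the speed of aging is $1$ and the fertile ages do not depend on the trait.

\subsection{The model}

Each component of $I_\eps$ measures a pressure exerted by the population, such as crowding, consumption of a food, or cannibalism. The weight $\psi$ is the contribution of one individual to these pressures, and $b$ and $d$ describe its response. The trait of a newborn differs from that of its parent by an amount of order $\eps$, and a generation lasts a time of order $\eps$. The case~\eqref{recruit} is the basic model of fisheries science~\cite{Ricker,LG}.

The Hamilton-Jacobi description of adaptive evolution comes from~\cite{DJMP}. Without age structure it was justified in~\cite{PB,BMP,LMP,CJ}, and uniqueness for equations of the form~\eqref{cHJ} was proved in general by Calvez and Lam~\cite{CL}. Besides~\cite{NPT,NP}, a second structuring variable appears in the juvenile-adult system of~\cite{CCP} and in the dispersal model of~\cite{LLP}. The latter uses principal Floquet bundles and leads to a problem of the form~\eqref{closed}, with a resident at equilibrium. Oscillations imposed by periodic coefficients are homogenized in~\cite{MPS}. In the present paper the oscillations are produced by the population, and their law is part of the unknown.

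On the biological side, Metz, Nisbet and Geritz~\cite{MNG} proposed to define fitness as a Lyapunov exponent in the environment set by the residents. Theorem~\ref{thLimit} derives this notion from the equation with mutations. In the different regime of rare mutations, the canonical equation goes back to~\cite{DL}, and it was obtained for structured populations at equilibrium in~\cite{DMM,MT}. The principle that evolution maximizes $R$ under a regulation such as~\eqref{recruit} is established in~\cite{MD,MMD} for residents at equilibrium. Theorem~\ref{thSharp} tells when this premise is guaranteed.

\subsection{A formal presentation of the method}

Suppose that births behave like $\beta(t/\eps)\,e^{p\cdot y/\eps}$ near a given time and trait, with $p=\nabla u$. Mutations then multiply the birth rate by
\[
\hM(p):=\int_{\R^n}M(z)e^{p\cdot z}dz,
\]
and $\beta$ solves a scalar renewal equation driven by the path $\omega^t_\eps$. Its mean growth rate must be $\D_tu$, which is~\eqref{HJ}. The reduction of mutations to a scalar factor, and the use of semi-convexity to control it, are taken from~\cite{NP}. We replace the stationary eigenfunction by a positive solution defined for all times. The estimates come from an expansion over lineages, which is insensitive to the oscillations of $I_\eps$.

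Condition (i) comes from two opposite inequalities. Let $R$ be the largest reproduction number among the dominant traits, and denote time averages by brackets. The corresponding trait does not grow, and the growth rate in a fluctuating environment is bounded from below in terms of a geometric mean. Hence
\[
\big\langle\ln(R\phi(I))\big\rangle\le0 .
\]
On the other hand, no newborn lays more than $R$ eggs on average, hence
\[
\big\langle I\,(R\phi(I)-1)\big\rangle\ge0 .
\]
Now (i) is the same as
\begin{equation}\label{entropy}
I\,(R\phi(I)-1)\le I_R\ln(R\phi(I)),
\end{equation}
so it forces equality in both, and this is possible only if $I$ is constant. This is an averaged form of the Volterra type Lyapunov functions used in~\cite{FG,MMW}.

The surprising point is that, for a mixture of traits, there is no other obstruction. Take a large prime $P$ and an environment of period $P$ with one exceptional season. Let the generation times of the traits run through all nonzero residues modulo $P$. Multiplication by such a residue permutes the traits and the ordinary seasons. So the total egg production also takes only two values, and self-consistency reduces to the two inequalities above.

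\subsection{Outline of the paper}

Section~\ref{secH} introduces the effective Hamiltonian and states its properties. Theorems~\ref{thLimit}, \ref{thCanon} and~\ref{thSharp} are proved in sections~\ref{secLimit}, \ref{secCanon} and~\ref{secSharp}. The proofs omitted in section~\ref{secH} are given in section~\ref{secTech}.

\subsection{Assumptions}\label{secAss}

We set $\G=\R$ for birth flow and $\G=\Z$ for birth pulses, with $\al,\au\in\G$. Ages and the fast time $s$ belong to $\G$, which carries the Lebesgue or the counting measure. For birth pulses, functions of $t$ are extended as constants on each interval $[j\eps,(j+1)\eps)$. The symbols $\nabla$ and $D^2$ refer to $y$.

\subsubsection{Assumptions on the coefficients}

The kernel $M$ is a probability density with $\int zM(z)dz=0$ and $\hM(p)<\infty$ for all $p$. In particular $\ln\hM$ is convex, nonnegative, and $O(|p|^2)$ on bounded sets.

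The functions $\ln b$ (on $[\al,\au]$), $d\ge0$ and $\psi\in\R^q_+$ are smooth in $(y,I)$. For $I$ in any bounded set, they are bounded together with all their derivatives in $(y,I)$, and uniformly Lipschitz continuous in $x$ on $[0,\al)$ and on $[\al,\au]$. No monotonicity in $I$ is required.

\subsubsection{Assumptions on the initial conditions and on the size of the population}

We assume that
\begin{equation}\label{init}
\eps\ln m^0_\eps(x,y)\to u^0(y)\quad\text{uniformly in }(x,y),
\end{equation}
where $u^0$ is Lipschitz continuous and semi-convex, $\max u^0=0$, and $u^0(y)\le C-c|y|$ for some $c>0$. We also assume that competition prevents explosion:
\begin{equation}\label{mass}
\sup_{\eps,t,x}\int_{\R^n}m_\eps(t,x,y)\,dy<\infty .
\end{equation}
In the case~\eqref{recruit} this only needs to hold at $t=0$, because the total birth rate $I_\eps\phi(I_\eps)$ is bounded. The same is true for birth flow if $b$ is bounded and $d\ge c\rho_\eps$, since then $\eps\rho_\eps'\le(\sup b-c\rho_\eps)\rho_\eps$. For fixed $\eps$, solutions are understood along characteristics and are obtained by the usual fixed point argument~\cite{Webb}.

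\subsubsection{Additional assumptions, used only in Theorem~\ref{thCanon}}\label{secCanonAss}

Let $\Theta^\xi_s$ be the semiflow, on nonnegative age distributions in $L^1$, of a population with the single trait $\xi$, without mutations and with $\eps=1$. For $\xi\in Y$ we assume that there is a nonzero solution $N_\xi(s)$ with period $P(\xi)>0$, possibly an equilibrium. Its orbit is $\cA(\xi)$ and its environment is $\omega_\xi(s)$. The measure $\nu[\xi]$ is the uniform probability on the translates of $\omega_\xi$.

We assume that $P(\xi)$ and $N_\xi(0)$ are locally Lipschitz continuous in $\xi$, and that, with constants $C,c,r>0$ which are locally uniform in $\xi$,
\begin{equation}\label{stable}
\dist(N,\cA(\xi))\le r\quad\Longrightarrow\quad \dist(\Theta^\xi_sN,\cA(\xi))\le Ce^{-cs}\dist(N,\cA(\xi)),\qquad s\ge0 .
\end{equation}
Finally, $\nabla u^0\in W^{2,\infty}$, and $u^0$ has a single maximum point $\bar y^0\in Y$, with $D^2u^0(\bar y^0)<0$. The distributions $\int m^0_\eps dy$ converge in $L^1$ to some $N^0$ such that $\dist(\Theta_s^{\bar y^0}N^0,\cA(\bar y^0))\to0$ as $s\to\infty$.

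\section{Definition and properties of the effective Hamiltonian}\label{secH}

\subsection{Environments}

Given a large constant $C_0$, let $\Omega$ be the set of paths $\omega:\G\to\R_+^q$ which are bounded by $C_0$ and $C_0$-Lipschitz. It is compact for local uniform convergence, and invariant under the shifts $\theta_s\omega:=\omega(s+\cdot)$. For $\omega\in\Omega$ we set
\[
\pi(a,y,\omega):=\exp\Big(-\int_{[0,a)}d(x,y,\omega(x-a))\,dx\Big),\qquad k(a,y,\omega):=b(a,y,\omega(0))\,\pi(a,y,\omega).
\]
These are the survival probability and the net fertility, at time $0$, of an individual born at time $-a$. The function $\ln k$ and its derivatives in $y$ are bounded, and Lipschitz continuous in $\omega$ for the supremum norm on $[-\au,0]$.

\begin{definition}\label{defE}
Let $K\subset\R^n$ be compact. A path $\omega\in\Omega$ belongs to $\cE(K)$ if there is a measurable family of nonnegative measures $(\mu_s)_{s\in\G}$ on $K$, with bounded masses, such that for a.e. $s$
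\begin{equation}\label{regime}
\mu_s(dy)=\int_{\al}^{\au}k(a,y,\theta_s\omega)\,\mu_{s-a}(dy)\,da,\qquad
\omega(s)=\int_0^{\au}\!\!\int_K\psi(a,y)\,\pi(a,y,\theta_s\omega)\,\mu_{s-a}(dy)\,da .
\end{equation}
In particular $\cE(\emptyset)=\{0\}$.
\end{definition}

\subsection{The linear renewal equation}

Consider, for $s\ge0$, the scalar equation
\begin{equation}\label{lin}
\beta(s)=\int_{\al}^{\au}\kappa(s,a)\,\beta(s-a)\,da,\qquad L^{-1}\le\kappa\le L,
\end{equation}
with a bounded nonnegative history on $[-\au,0)$. Iterating it until the argument of $\beta$ is negative gives the expansion over lineages
\begin{equation}\label{lineage}
\beta(s)=\sum_{1\le j\le 1+s/\al}\ \int_{\{s_{j-1}\ge0>s_j\}}\beta(s_j)\prod_{i=1}^j\kappa(s_{i-1},a_i)\,da_1\cdots da_j,
\end{equation}
where $a_i\in[\al,\au]$ and $s_i:=s-a_1-\dots-a_i$.

\begin{lemma}[Harnack inequality]\label{lemHarnack}
There are an integer $\ell_0>2\au$ and a positive linear form $\mathfrak m$ on histories, depending only on $\al,\au$, and a constant $C=C(L)$, such that
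\[
C^{-1}\mathfrak m(\beta)\le\beta(s)\le C\,\mathfrak m(\beta)\qquad\text{for }|s-\ell_0|\le\au .
\]
Consequently $C^{-2}\beta(s)\le\beta(s')\le C^2\beta(s)$ whenever $s\ge\ell_0$ and $|s'-s|\le\au$.
\end{lemma}

The next statement is a form of the weak ergodic theorem of demography~\cite{Inaba}, together with a smooth dependence on parameters in the spirit of~\cite{Ruelle}.

\begin{proposition}\label{propQ}
For each $(\omega,y,p)$, equation~\eqref{lin} with $\kappa(s,a)=\hM(p)k(a,y,\theta_s\omega)$ has a unique positive, locally bounded solution $Q(s;\omega,y,p)$ on all of $\G$ such that $Q(0)=1$. For each $s$ it is continuous in $(\omega,y,p)$.

For bounded $p$, the function $h(\omega,y,p):=\ln Q(1;\omega,y,p)$ and all its derivatives in $(y,p)$ are bounded, and there are $C,c>0$ such that
\begin{equation}\label{memory}
|h(\omega,y,p)-h(\omega',y,p)|+|\nabla_{y,p}h(\omega,y,p)-\nabla_{y,p}h(\omega',y,p)|\le C\sup_{s\in\G}e^{-c|s|}|\omega(s)-\omega'(s)| .
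\end{equation}
\end{proposition}

Both statements are proved in section~\ref{secTech}. For a shift-invariant probability $\nu$ on $\Omega$, we define
\begin{equation}\label{defH}
\cH(\nu;y,p):=\int_\Omega h(\omega,y,p)\,d\nu(\omega).
\end{equation}
By uniqueness, $Q(s+s';\omega)=Q(s;\omega)Q(s';\theta_s\omega)$. Hence $s\mapsto\int\ln Q(s)\,d\nu$ is additive. It is locally bounded by Lemma~\ref{lemHarnack}, so
\begin{equation}\label{additive}
\int_\Omega\ln Q(s;\omega,y,p)\,d\nu(\omega)=s\,\cH(\nu;y,p),\qquad s\in\G .
\end{equation}
For a constant path $I$, $Q$ is an exponential, and $H(y,p,I):=\cH(\delta_I;y,p)$ is given by Lotka's relation
\begin{equation}\label{Lotka}
\hM(p)\int_{\al}^{\au}k(a,y,I)\,e^{-aH(y,p,I)}da=1 .
\end{equation}

\begin{corollary}\label{corH}
The function $\cH(\nu;y,\cdot)$ is convex, and $0\le\cH(\nu;y,p)-\cH(\nu;y,0)\le\al^{-1}\ln\hM(p)$.
\end{corollary}
\begin{proof}
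Let $\beta$ solve the same equation as $Q$ for $s\ge0$, with history $1$. By Lemma~\ref{lemHarnack}, $\ln(Q/\beta)$ is bounded on $[-\au,0)$ uniformly in $\omega$, hence for all $s\geq0$ by~\eqref{lineage}. Thus $\cH=\lim_{s\to\infty}s^{-1}\int\ln\beta(s)\,d\nu$. By~\eqref{lineage} again, $\beta(s)$ is a polynomial in $\hM(p)$ with nonnegative coefficients and degree at most $1+s/\al$. Both claims follow, since $\hM\ge1$ is log-convex.
\end{proof}

\subsection{The Hamilton-Jacobi equation}\label{secHJ}

Let $(\nu_t)$ be any measurable family of shift-invariant probabilities, and consider
\begin{equation}\label{HJgen}
\D_tu=\cH(\nu_t;y,\nabla u).
\end{equation}
We say that a solution is \emph{classical} if $\nabla u$ and $D^2u$ are bounded and Lipschitz continuous in $(t,y)$. The method of characteristics~\cite[Chapter 3]{Evans} only needs measurability in time. With the bounds of Proposition~\ref{propQ}, it provides a classical solution, forward and backward, from any datum whose gradient is in $W^{2,\infty}$. The existence time and the estimates depend on the norm of this gradient, but not on $(\nu_t)$.

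\begin{lemma}[Comparison]\label{lemComp}
If $u_1,u_2$ are solutions of~\eqref{HJgen}, then $t\mapsto\sup_y(u_1-u_2)(t,y)$ is nonincreasing. It is constant if $u_2$ is classical.
\end{lemma}

\begin{lemma}[The zero set]\label{lemZero}
Let $u\le0$ be a solution of~\eqref{HJgen}. For all $y$ and $t<t'$,
\begin{equation}\label{stay}
u(t',y)-u(t,y)\ge\int_t^{t'}\cH(\nu_\tau;y,0)\,d\tau .
\end{equation}
For a.e. $t$, we have $\cH(\nu_t;y,0)=0$ at every $y$ such that $u(t,y)=0$.
\end{lemma}

These two lemmas are also proved in section~\ref{secTech}.

\section{Asymptotics of the population density - proof of Theorem~\ref{thLimit}}\label{secLimit}

\subsection{A priori estimates}

By~\eqref{mass}, $I_\eps$ is bounded. For birth flow, the individuals who are born or cross one of the ages $\al,\au$ between $t$ and $t+\eps s$ have mass $O(s)$, and the contribution of the others to $I_\eps$ changes by $O(s)$. So, setting $I_\eps(t)=I_\eps(0)$ for $t<0$, we have $\omega^t_\eps\in\Omega$ if $C_0$ is large. For birth pulses this is obvious.

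Let $B_\eps(t,y):=m_\eps(t,0,y)$ for $t\ge0$, and $B_\eps(-\eps x,y):=m^0_\eps(x,y)/\pi(x,y,\omega^0_\eps)$ for $0<x\le\au$. Then, for $t\ge0$,
\begin{gather}
m_\eps(t,x,y)=\pi(x,y,\omega^t_\eps)\,B_\eps(t-\eps x,y),\label{mB}\\
B_\eps(t,y)=\int_{\R^n}\int_{\al}^{\au}M(z)\,k(a,y+\eps z,\omega^t_\eps)\,B_\eps(t-\eps a,y+\eps z)\,da\,dz .\label{renewal}
\end{gather}
We regard $I_\eps$ as given, and define $U_\eps$ by requiring that $e^{U_\eps/\eps}$ solve the linear equation~\eqref{renewal}, with $U_\eps=u^0$ for $-\eps\au\le t<0$. By~\eqref{init} and positivity, $\eps\ln B_\eps-U_\eps\to0$ uniformly.

\begin{proposition}\label{propEst}
On $[-\eps\au,T]\times\R^n$, $U_\eps$ is Lipschitz continuous and semi-convex in $y$, uniformly in $\eps\le1$, and
\[
|U_\eps(t',y)-U_\eps(t,y)|\le C_T\,(|t'-t|+\eps).
\]
\end{proposition}
\begin{proof}
Expand~\eqref{renewal} as in~\eqref{lineage}. Then $e^{U_\eps(t,y)/\eps}$ is the integral, over lineages $(a_i,z_i)_{1\le i\le j}$ and for a measure which does not depend on $y$, of
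\[
\exp\frac1\eps\Big(u^0(y_j)+\eps\sum_{i=1}^j\ln k\big(a_i,y_i,\omega_\eps^{t_{i-1}}\big)\Big).
\]
Here $y_i=y+\eps(z_1+\dots+z_i)$, $t_i=t-\eps(a_1+\dots+a_i)$, and $\eps j\le\eps+T/\al$. The expression in parentheses is therefore uniformly Lipschitz continuous and semi-convex in $y$. Both properties are preserved by $f\mapsto\eps\ln\int e^{f/\eps}$, the second one by H\"older's inequality.

Next, for fixed $(t,y)$, the function $\beta_\eps(s):=e^{U_\eps(t+\eps s,y)/\eps}$ solves~\eqref{lin}, as long as $t+\eps s\geq0$, with
\begin{equation}\label{kappaeps}
\kappa_\eps(s,a)=\int_{\R^n}M(z)\,k(a,y+\eps z,\theta_s\omega^t_\eps)\,
e^{[U_\eps(\tau,y+\eps z)-U_\eps(\tau,y)]/\eps}\,dz,\qquad\tau=t+\eps(s-a).
\end{equation}
By the Lipschitz bound, $\ln\kappa_\eps$ is bounded on bounded intervals of the slow time. The estimate in time follows from Lemma~\ref{lemHarnack} after time $\eps\ell_0$. Before that time $U_\eps=u^0+O(\eps)$, by induction on the generations.
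\end{proof}

By Ascoli's theorem, a subsequence of $U_\eps$ converges locally uniformly to a function $u$ with $u(0,\cdot)=u^0$. On each strip, $u$ is Lipschitz continuous and semi-convex in $y$. By~\eqref{mB}, $\eps\ln m_\eps-U_\eps\to0$ uniformly for $t\le T$. The bound~\eqref{mass} then forces $u\le0$. Since $U_\eps\le C_T-c|y|$, for every closed set $Z\subset[0,T]\times\R^n$ on which $u<0$ there is $c_Z>0$ such that
\begin{equation}\label{conc}
\sup_{t,x}\int_{\{y:(t,y)\in Z\}}m_\eps(t,x,y)\,dy\le e^{-c_Z/\eps}\qquad\text{for small }\eps .
\end{equation}
This is the first statement of Theorem~\ref{thLimit}.

\subsection{Asymptotics of the environment}

As $\Omega$ is compact, the maps $t\mapsto\omega^t_\eps$ generate a Young measure $(\nu_t)$ along a further subsequence. This means that
\begin{equation}\label{young}
\int_0^Tf(t,\omega^t_\eps)\,dt\longrightarrow\int_0^T\!\!\int_\Omega f(t,\omega)\,d\nu_t(\omega)\,dt
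\end{equation}
for every $T$ and every bounded $f$ which is measurable in $t$ and continuous in $\omega$. Since $\theta_s\omega^t_\eps=\omega_\eps^{t+\eps s}$, a continuous $f(t,\omega)$ and the function $f(t,\theta_s\omega)$ give the same limit. Using countable dense sets of $f$ and $s$, we find that $\nu_t$ is shift-invariant for a.e. $t$.

Let $(t,\omega)$ be in the support of $dt\,\nu_t$, with $t>0$. Along a subsequence, it is the limit of points $(t_\eps,\omega_\eps^{t_\eps})$. By~\eqref{mass} and~\eqref{conc}, the measures $B_\eps(t_\eps+\eps s,y)\,dy\,ds$ are tight locally in $s$. Any of their limits has the form $\mu_s(dy)\,ds$, where the $\mu_s$ have bounded masses and are carried by $\cS(t)$. Test~\eqref{renewal} against a smooth function of $(s,y)$, and the definition of $I_\eps$ against a function of $s$, both with compact support. The mutation step changes the first test function by $O(\eps)$, and $k$ and $\pi$ converge uniformly. In the limit we obtain~\eqref{regime}. Hence $\omega\in\cE(\cS(t))$, which proves the second statement.

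\subsection{The equation for $u$}

By Fubini's theorem, for a.e. $y$, the function $u(t,\cdot)$ is differentiable at $y$ for a.e. $t$. Fix such a point $y$ and such a time $t\in(0,T)$, and set $p=\nabla u(t,y)$.

The functions $U_\eps$ are uniformly semi-convex and converge locally uniformly. So their subgradients at any points $(t_\eps,y_\eps)\to(t,y)$ converge to $p$. By dominated convergence in~\eqref{kappaeps},
\[
\kappa_\eps(s,a)=(1+o(1))\,\hM(p)\,k(a,y,\theta_s\omega^t_\eps),
\]
uniformly in $a$ and locally uniformly in $s$. By Lemma~\ref{lemHarnack}, both $\beta_\eps(s)/\beta_\eps(0)$ and $Q(s;\omega^t_\eps,y,p)$ lie between two positive constants for $s\in[-\au,0]$. Therefore~\eqref{lineage} gives, for each integer $\ell\ge1$,
\[
\limsup_{\eps\to0}\Big|\frac{U_\eps(t+\eps\ell,y)-U_\eps(t,y)}{\eps}-\ln Q\big(\ell;\omega^t_\eps,y,\nabla u(t,y)\big)\Big|\le C_T,
\]
where $C_T$ does not depend on $\ell$ or $t$.

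For fixed $\ell$, both terms are bounded uniformly in $t$ and $\eps$. We integrate over $(t_1,t_2)\subset(0,T)$ and use~\eqref{young} and~\eqref{additive}:
\[
\ell\,\Big|u(t_2,y)-u(t_1,y)-\int_{t_1}^{t_2}\cH(\nu_t;y,\nabla u(t,y))\,dt\Big|\le C_T\,T .
\]
Letting $\ell\to\infty$, we obtain~\eqref{HJ}.

The first half of the fourth statement is Lemma~\ref{lemZero}. For the second half, assume that $H(\cdot,0,0)\ge0$ and $\max u(t_1,\cdot)<0$. Let $t_0<t_1$ be the last time before $t_1$ at which this maximum is $0$. On $(t_0,t_1)$ the set $\cS(t)$ is empty, so $\nu_t=\delta_0$. By~\eqref{stay}, $u(t_1,\cdot)\ge u(t_0,\cdot)$, a contradiction. Theorem~\ref{thLimit} is proved.

\section{Adaptive dynamics - proof of Theorem~\ref{thCanon}}\label{secCanon}

We say that a solution is \emph{regular on $[0,T]$} if it is classical there and if, for each $t\le T$, it has a single maximum point $\bar y(t)$, with $\bar y(t)\in Y$ and $D^2u(t,\bar y(t))<0$. The curve $\bar y$ is then Lipschitz continuous.

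\subsection{Uniqueness of regular solutions}

By Gronwall's lemma, $\xi\mapsto N_\xi(s)$ is locally Lipschitz continuous, uniformly for $s$ in a bounded subset of $[0,\infty)$. The paths $\omega_\xi$ are Lipschitz continuous in $s$, locally uniformly in $\xi$, and we enlarge $C_0$ accordingly. By periodicity, for $\xi,\xi'$ in a compact subset of $Y$ and $\sigma\in[0,1]$,
\[
\big|\omega_\xi(s+\sigma P(\xi))-\omega_{\xi'}(s+\sigma P(\xi'))\big|\le C(1+|s|)\,|\xi-\xi'| .
\]
(For birth pulses, $P$ is locally constant and $\sigma P$ is taken to be an integer.) Averaging~\eqref{memory} in $\sigma$ shows that $\nabla_{y,p}\cH(\nu[\xi];y,p)$ is locally Lipschitz continuous in $\xi$, uniformly in $y$ and for bounded $p$.

Let $u_1,u_2$ be regular solutions of~\eqref{closed} on $[0,T]$, and $g:=\nabla u_1-\nabla u_2$. For $y$ in a given compact set, $u_i(t,y)\le u_i(t,\bar y_i)-c|y-\bar y_i|^2$ with $c>0$. Hence
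\[
2c\,|\bar y_1-\bar y_2|^2\le(u_1-u_2)(t,\bar y_1)-(u_1-u_2)(t,\bar y_2)\le\|g(t)\|_\infty\,|\bar y_1-\bar y_2| .
\]
Differentiating~\eqref{closed} in $y$ and subtracting, we get
\[
\big|\D_tg-\big(\nabla_p\cH(\nu[\bar y_1];y,\nabla u_1)\cdot\nabla\big)g\big|\le C\big(|g|+|\bar y_1-\bar y_2|\big)\le C\|g(t)\|_\infty .
\]
Integration along characteristics and Gronwall's lemma yield $g=0$. So $\bar y_1=\bar y_2$ and $u_1=u_2$.

\subsection{The population follows the attractor}

Let $(u,\nu)$ be any limit given by Theorem~\ref{thLimit}. If $u$ is regular on $[0,T]$, with $T\ge0$, then it is regular on a slightly longer interval. Indeed, it coincides with the local classical solution by Lemma~\ref{lemComp}, and a single non-degenerate maximum persists because $u\le C_T-c|y|$. So $u$ is regular on $[0,T]$ exactly when $T<T^*$, for some $T^*\in(0,\infty]$.

Fix $T<T^*$, and set
\[
N^\eps(t,x):=\int_{\R^n} m_\eps(t,x,y)\,dy,\qquad \mathsf d_\eps(t):=\dist\big(N^\eps(t),\cA(\bar y(t))\big).
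\]
By~\eqref{mass} and~\eqref{conc}, $\int\min(1,|y-\bar y(t)|)\,m_\eps\,dy\to0$ uniformly in $x$ and $t\le T$. Now integrate~\eqref{model} in $y$, which makes the mutation kernel disappear. For bounded $s\ge0$, the function $N^\eps(t+\eps s)$ then solves the equations of the single trait $\bar y(t)$, up to errors which tend to $0$ uniformly. Gronwall's lemma in $L^1$ gives, for fixed $\ell$,
\begin{equation}\label{shadow}
\sup_{0\le s\le\ell}\big\|N^\eps(t+\eps s)-\Theta_s^{\bar y(t)}N^\eps(t)\big\|_{L^1}\longrightarrow0 .
\end{equation}
This holds for $t=0$, and uniformly over the times $t\le T$ at which $\mathsf d_\eps(t)\le r$.

By the assumption on $N^0$, there is $s_0$ such that $\mathsf d_\eps(\eps s_0)\le r$ for small $\eps$. Choose an integer $\ell$ with $Ce^{-c\ell}\le1/2$ in~\eqref{stable}. Since $\cA(\bar y(t))$ depends continuously on $t$, we have
\[
\mathsf d_\eps(t)\le r\quad\Longrightarrow\quad \mathsf d_\eps(t+\eps\ell)\le\tfrac12\mathsf d_\eps(t)+o(1),\qquad\sup_{0\le s\le\ell}\mathsf d_\eps(t+\eps s)\le C\mathsf d_\eps(t)+o(1).
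\]
By induction, $\mathsf d_\eps\to0$ locally uniformly in $(0,T]$. As $0\notin\cA(\xi)$, it follows that $\cS(t)=\{\bar y(t)\}$.

Let $t_\eps\to t\in(0,T)$. By~\eqref{shadow}, any limit of $\omega_\eps^{t_\eps}$ agrees on every bounded interval with a translate of $\omega_{\bar y(t)}$. These translates form a compact set, so the limit is one of them. They carry only one shift-invariant probability. Hence $\nu_t=\nu[\bar y(t)]$ for a.e. $t<T^*$, and $u$ solves~\eqref{closed} on $[0,T^*)$.

No regular solution of~\eqref{closed} exists on a closed interval containing $[0,T^*)$. By uniqueness and continuity it would coincide with $u$ on $[0,T^*]$, against the definition of $T^*$. Thus $u$ is the maximal regular solution, and it does not depend on the subsequence.

Finally, $\nabla_p\cH(\nu;y,0)=0$ by Corollary~\ref{corH}. Differentiating $\nabla u(t,\bar y(t))=0$ in time, we find~\eqref{canon}. This proves Theorem~\ref{thCanon}.

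\begin{remark}[Evolution which lowers $R$]
Take Ricker's law, birth pulses, $n=1$, $\al=1$, $\au=2$, and
\[
k_0(1,y)=R(y)(1-\sigma(y)),\qquad k_0(2,y)=R(y)\sigma(y).
\]
For $R$ slightly above $e^2$, the map $F_R$ has a linearly stable cycle of period $2$, which persists for small $\sigma>0$. Let $\phi_1\ne\phi_2$ be the values of $\phi$ along it. The selection gradient in~\eqref{canon} is a positive multiple of $\D_y\ln(R\lambda)$, where $\lambda$ is the Perron root of
\[
\begin{pmatrix}\sigma\phi_1&(1-\sigma)\phi_1\\(1-\sigma)\phi_2&\sigma\phi_2\end{pmatrix}
\]
and $\phi_1,\phi_2$ are frozen. At $\sigma=0$ we have $\D_\sigma\lambda=\frac12(\phi_1+\phi_2)-\sqrt{\phi_1\phi_2}>0$. So, if $\sigma'>0$ and $R'<0$ is small enough, $R(\bar y(t))$ decreases. This advantage of delayed reproduction in cycling populations is known from invasion analysis~\cite{VDM}. By Theorem~\ref{thCanon} it holds for~\eqref{model}, in the whole basin of the cycle.
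\end{remark}

\section{Selection of the fittest - proof of Theorem~\ref{thSharp}}\label{secSharp}

\subsection{Convergence in the absence of oscillations}

For a scalar and monotone competition, oscillations are the only obstacle to~\eqref{cHJ}. This part of the argument is not restricted to~\eqref{recruit}.

\begin{proposition}\label{propClosure}
Let $q=1$. Assume that, for constant environments, $\D_I\ln k(a,y,I)$ is negative, uniformly for bounded $I$. Assume also that for each $y$ there is $I^*(y)>0$ with $H(y,0,I^*(y))=0$. Suppose that, for every limit in Theorem~\ref{thLimit} and a.e. $t$, $\nu_t$ is carried by constant paths.

Then $\eps\ln m_\eps$ and $I_\eps$ converge as in statement (ii) of Theorem~\ref{thSharp}. Moreover $I^*=I(t)$ on $\cS(t)$ for a.e. $t$, and $I(t)\to\sup I^*$ as $t\to\infty$.
\end{proposition}

\begin{proof}
By~\eqref{Lotka}, $H$ is smooth with bounded derivatives, and $\D_IH\le-c<0$, for bounded $(p,I)$. In particular $I^*$ is continuous, every trait is viable, and $\cS(t)\neq\emptyset$.

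\smallskip\noindent\emph{Identification of $\nu_t$.}
Set $I(t):=\max_{\cS(t)}I^*$. A constant path $\omega\in\cE(\cS(t))$ cannot exceed $I(t)$. Otherwise $\int k(a,y,\omega)da\le\vartheta<1$ on $\cS(t)$. The first equation in~\eqref{regime} would show that the mass of $\mu_s$ has mean zero, and the second that $\omega=0$.

Take $y_*\in\cS(t)$ with $I^*(y_*)=I(t)$. For a.e. $t$ we have $\int H(y_*,0,\omega)\,d\nu_t(\omega)=0$, and the integrand is positive for $\omega<I(t)$. Therefore $\nu_t=\delta_{I(t)}$. So $(u,I)$ solves~\eqref{cHJ}, and $I_\eps\to I$ in $L^1_{loc}$ by~\eqref{young} with $f=|\omega(0)-I(t)|$. By Lemma~\ref{lemZero}, $I^*=I(t)$ on $\cS(t)$ for a.e. $t$.

\smallskip\noindent\emph{Monotonicity.}
The function $I$ is upper semi-continuous, because the sets $\cS(t)$ are locally bounded and have a closed graph. Suppose that $I(t_1)>I(t_2)$ with $t_1<t_2$. Let $t_0<t_2$ be the last time in $[t_1,t_2]$ at which $I\ge I(t_1)$, and take $y_*\in\cS(t_0)$ with $I^*(y_*)=I(t_0)$. Then $H(y_*,0,I(t))>0$ on $(t_0,t_2]$, and~\eqref{stay} gives $u(t_2,y_*)>0$, which is absurd. So $I$ is nondecreasing. If its limit were less than some $I^*(y)$, then~\eqref{stay} would give $u(t,y)\to+\infty$.

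\smallskip\noindent\emph{Uniqueness.}
We use the integration by parts of Calvez and Lam~\cite{CL}, with classical solutions in place of optimal curves. Let $(u_1,I_1)$ and $(u_2,I_2)$ solve~\eqref{cHJ} with $I_1,I_2$ nondecreasing. Suppose that
\[
t_0:=\sup\{t\geq0: I_1=I_2\text{ a.e. on }(0,t)\}
\]
is finite. By Lemma~\ref{lemComp}, $u_1(t_0,\cdot)=u_2(t_0,\cdot)=:v$. Set $\Delta(\tau):=\int_{t_0}^\tau(I_1-I_2)$. Given a small $\delta>0$, let $t_1$ be a point where $|\Delta|$ is maximal on $[t_0,t_0+\delta]$. Then $\Delta(t_1)\ne0$, and we may assume $\Delta(t_1)>0$.

Let $W_i$ be the classical solution of $\D_tW_i=H(y,\nabla W_i,I_i(t))$ on $[t_0,t_1]$ with $W_i(t_1,\cdot)=0$. By Lemma~\ref{lemComp} and the constraint,
\begin{equation}\label{twosup}
\sup_y\big(v(y)-W_i(t_0,y)\big)=\max_yu_i(t_1,y)=0,\qquad i=1,2 .
\end{equation}
The difference $W=W_1-W_2$ satisfies $\D_tW=X\cdot\nabla W-\lambda\,(I_1-I_2)$. Here $(X,-\lambda)$ is the mean of $(\nabla_pH,\D_IH)$ on the segment from $(\nabla W_1,I_1)$ to $(\nabla W_2,I_2)$, so that $\lambda\ge c$. Along the curve defined by $\dot\gamma=-X(t,\gamma)$ and $\gamma(t_0)=y$, we find
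\[
W(t_0,y)=\int_{t_0}^{t_1}\lambda(t,\gamma(t))\,\Delta'(t)\,dt .
\]
The total variation of $\lambda(t,\gamma(t))$ on the open interval $(t_0,t_1)$ is at most
\[
C\delta+C\sum_{i=1,2}\big(I_i(t_0+\delta)-I_i(t_0^+)\big).
\]
This is less than $c/2$ for small $\delta$, uniformly in $y$. Integrating by parts, we obtain $W(t_0,y)\ge\frac c2\Delta(t_1)>0$ for all $y$, which contradicts~\eqref{twosup}.

So the limit is unique and the whole family converges.
\end{proof}

\subsection{The entropy condition excludes oscillations}

Assume~\eqref{recruit} and (i). The first two hypotheses of Proposition~\ref{propClosure} hold, with $I^*(y)=I_{R(y)}$. Statement (ii) and the assertions on $R(\cdot)$ follow from this proposition, from Theorem~\ref{thLimit}, and from the next lemma.

\begin{lemma}
Let $K\neq\emptyset$ be compact, and let $R:=\max_KR(\cdot)$ be attained at $y_*$. Assume~\eqref{entropy} for all $I>0$. If $\nu$ is shift-invariant, is carried by $\cE(K)$, and satisfies $\cH(\nu;y_*,0)=0$, then $\nu$ is the Dirac mass at the constant path $I_R$.
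\end{lemma}
\begin{proof}
For $\omega\in\cE(K)$, equations~\eqref{regime} give
\[
\mu_s(K)=\omega(s)\phi(\omega(s)),\qquad\omega(s)=\int_{\al}^{\au}\int_Kk_0(a,y)\,\mu_{s-a}(dy)\,da .
\]
Hence $\int_{[0,\ell)}\omega\,ds\le R\int_{[0,\ell)}\omega\phi(\omega)\,ds+C$, with $C$ independent of $\ell$ and $\omega$. Integrate with respect to $\nu$, divide by $\ell$, and let $\ell\to\infty$. With~\eqref{entropy}, which also holds at $I=0$, we get
\begin{equation}\label{arith}
0\le\int\omega(0)\big(R\phi(\omega(0))-1\big)\,d\nu\le I_R\int\ln\big(R\phi(\omega(0))\big)\,d\nu .
\end{equation}

Next, write $Q=Q(\cdot\,;\omega,y_*,0)$, and let $\tilde k:=k_0(\cdot,y_*)/R$, a positive probability density on $[\al,\au]$. Then
\begin{equation}\label{eqQ}
Q(s)=R\phi(\omega(s))\int_{\al}^{\au}\tilde k(a)\,Q(s-a)\,da .
\end{equation}
Taking the logarithm at $s=0$, we find
\[
0=\ln\big(R\phi(\omega(0))\big)+\int_{\al}^{\au}\tilde k(a)\ln Q(-a)\,da+\mathcal D(\omega),
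\]
where $\mathcal D\ge0$ is the defect in Jensen's inequality. By~\eqref{additive}, the middle term has mean zero under $\nu$. So~\eqref{arith} implies that $\mathcal D=0$ $\nu$-almost everywhere.

By shift invariance, for $\nu$-a.e. $\omega$ we have $\mathcal D(\theta_s\omega)=0$ for a.e. $s$. This means that $Q$ is a.e. constant on $[s-\au,s-\al]$. These windows overlap, so $Q$ is a.e. constant on $\G$. Then~\eqref{eqQ} gives $R\phi(\omega)\equiv1$.
\end{proof}

\subsection{Construction of cycles}

We now assume that~\eqref{entropy} fails for some $R\in J$ and some $I_1>0$. With $w_1:=R\phi(I_1)$, this reads
\begin{equation}\label{fail}
I_1(w_1-1)>I_R\ln w_1 .
\end{equation}
In particular $w_1\ne1$. We first build a periodic community without mutations.

\begin{proposition}\label{propCycle}
For every large prime $P$, there are positive kernels $k_1,\dots,k_P$ on $\{1,\dots,P\}$ and positive $P$-periodic sequences $\beta_1,\dots,\beta_P$ such that, for all $j\in\Z$,
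\begin{equation}\label{community}
\beta_\tau(j)=\phi(I^\sharp(j))\sum_{a=1}^Pk_\tau(a)\beta_\tau(j-a),\qquad I^\sharp(j)=\sum_{\tau=1}^P\sum_{a=1}^Pk_\tau(a)\beta_\tau(j-a),
\end{equation}
and $I^\sharp$ is not constant. The numbers $R_\tau:=\sum_ak_\tau(a)$ belong to $J$, and $R_P<R_1=\dots=R_{P-1}$.
\end{proposition}

\begin{proof}
We identify $P$-periodic sequences, as well as kernels on $\{1,\dots,P\}$, with functions on the field $\Z/P\Z$. We call such a function \emph{symmetric} if it is constant on the nonzero residues.

\smallskip\noindent\emph{The environment.}
Set $w_2:=w_1^{-1/(P-1)}$. For large $P$ there is $I_2>0$ with $R\phi(I_2)=w_2$. As $P\to\infty$,
\[
I_2\to I_R,\qquad (P-1)(w_2-1)\to-\ln w_1 .
\]
Let $I^\sharp$ be the symmetric function equal to $I_1$ at $0$ and to $I_2$ elsewhere, and $w:=R\phi(I^\sharp)$. By construction and by~\eqref{fail}, for large $P$,
\begin{equation}\label{twocond}
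\prod_jw(j)=1,\qquad\sum_jI^\sharp(j)\,(w(j)-1)>0 .
\end{equation}
The mean $\bar w$ of $w$ tends to $1$, so we may also assume that $R/\bar w\in J$.

For a function $v$ with sum $1$, set $\Lambda(v):=\sum_jw(j)v(j)$. Let $v^\sharp:=I^\sharp/\sum_jI^\sharp(j)$. Then
\begin{equation}\label{between}
1<\Lambda(v^\sharp)<\bar w=\Lambda(1/P).
\end{equation}
The first inequality is in~\eqref{twocond}. The second one holds because $I^\sharp$ is not constant and $\phi$ is decreasing.

\smallskip\noindent\emph{The traits $\tau<P$.}
For $\sigma\in[0,1)$ and $1\le\tau<P$, let
\[
\tilde k_\tau(a):=(1-\sigma)\mathbf 1_{a=\tau}+\frac\sigma P .
\]
The matrix of $v\mapsto\tilde k_1*(wv)$ is nonnegative and irreducible, even for $\sigma=0$. Let $r_\sigma$ be its Perron root, and $v_1>0$ its Perron vector with sum $1$. For $\sigma=0$ the $P$-th power of this matrix is the identity, by~\eqref{twocond}. So $r_\sigma\to1$ as $\sigma\to0$, and we can fix $\sigma>0$ such that
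\[
r_\sigma<\Lambda(v^\sharp),\qquad R/r_\sigma\in J .
\]

Set $v_\tau(j):=v_1(j/\tau)$, the division being in $\Z/P\Z$. Since $w(j)=w(j/\tau)$ and $\tilde k_\tau(a)=\tilde k_1(a/\tau)$, we have
\begin{equation}\label{perron}
\tilde k_\tau*(wv_\tau)=r_\sigma v_\tau,\qquad1\le\tau<P .
\end{equation}
Summing this identity over $j$ gives $\Lambda(v_\tau)=r_\sigma$. For $j\ne0$, $j/\tau$ runs through all nonzero residues as $\tau$ does. Hence $\bar v:=\frac1{P-1}\sum_{\tau<P}v_\tau$ is symmetric, and $\Lambda(\bar v)=r_\sigma$.

\smallskip\noindent\emph{Self-consistency.}
The symmetric functions with sum $1$ form a line. On this line $\Lambda$ is affine, and injective because $w_1\ne w_2$. By~\eqref{between} and the choice of $\sigma$, $v^\sharp$ lies strictly between $\bar v$ and the constant $1/P$. So there are $c_1,c_2>0$ such that
\[
I^\sharp=\sum_{\tau=1}^PE_\tau,\qquad\text{where}\quad E_\tau:=c_1v_\tau\ \ (\tau<P),\qquad E_P:=c_2 .
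\]
Define
\[
k_\tau:=\frac R{r_\sigma}\,\tilde k_\tau\ \ (\tau<P),\qquad k_P:=\frac R{P\bar w},\qquad\beta_\tau:=\phi(I^\sharp)E_\tau=\frac wR\,E_\tau .
\]
Then $k_\tau*\beta_\tau=E_\tau$, by~\eqref{perron} if $\tau<P$ and by the definition of $\bar w$ if $\tau=P$. This is~\eqref{community}. Finally, $R_P=R/\bar w<R/r_\sigma=R_1$.
\end{proof}

For instance, with Ricker's law and $\ln R=1.97$, the conditions~\eqref{twocond} already hold for $P=3$ and $I^\sharp=(2.57,\,1.67,\,1.67)$. Three traits, each with a reproduction number below $e^2$, then oscillate together.

\subsection{The cycles persist with mutations}

Choose points $y_1,\dots,y_P$ at mutual distances larger than $6$. Let $(\chi_\tau)$ be a smooth partition of unity on $\R^n$, with bounded derivatives, such that $\chi_\tau=1$ on the ball $B(y_\tau,2)$. We take birth pulses with
\[
\al=1,\qquad\au=P,\qquad d_0=0,\qquad b_0(a,y)=\sum_\tau\chi_\tau(y)k_\tau(a).
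\]
Then $R(y)\in[R_P,R_1]\subset J$. Let $u^0$ be as in section~\ref{secAss} and vanish exactly at the points $y_\tau$. We set
\[
m^0_\eps(x,y):=\sum_\tau\beta_\tau(-x)\,\frac{\chi_\tau(y)\,e^{u^0(y)/\eps}}{\int\chi_\tau e^{u^0/\eps}} .
\]
The denominators lie between $c\eps^n$ and $C$. So~\eqref{init} holds, and so does~\eqref{mass}.

By Proposition~\ref{propEst}, $U_\eps\le u^0+C(t+\eps)$ for $t\le1$. Hence, up to a time $t_0>0$, the mass outside the balls $B(y_\tau,1)$ is $O(e^{-c/\eps})$ for some $c>0$. The probability of a mutation with $|\eps z|>1$ is also exponentially small. Therefore, for $0\le\eps j\le t_0$, the quantities
\[
\beta^\eps_\tau(j):=\int\chi_\tau(y)B_\eps(\eps j,y)\,dy\qquad\text{and}\qquad I_\eps(\eps j)
\]
satisfy~\eqref{community} up to errors $O(e^{-c/\eps})$. For $-P\le j<0$, we have $\beta^\eps_\tau(j)=\beta_\tau(j)+O(e^{-c/\eps})$.

All these quantities are bounded, and the recursion~\eqref{community} is Lipschitz continuous on bounded sets. Thus, for some $C>1$,
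\[
\max_\tau|\beta^\eps_\tau(j)-\beta_\tau(j)|+|I_\eps(\eps j)-I^\sharp(j)|\le C^{j+1}e^{-c/\eps} .
\]
The right-hand side tends to $0$ uniformly for $\eps j\le t_1:=\min\big(t_0,c/(2\ln C)\big)$.

On $(0,t_1)$, $I_\eps$ therefore oscillates between $I_1$ and $I_2$ with period $\eps P$, up to a vanishing error. It has no subsequence converging in $L^1$. Moreover, each ball $B(y_\tau,1)$ keeps a mass bounded from below. By~\eqref{conc}, for any limit $u$ and all $t<t_1$, the set $\cS(t)$ contains a trait with $R(y)=R_1$ and a trait with $R(y)=R_P$. If $u$ solved~\eqref{cHJ} with some locally bounded $I$, then Lemma~\ref{lemZero} would give $R_1\phi(I(t))=R_P\phi(I(t))=1$ for a.e. $t<t_1$. This is impossible, and the proof of Theorem~\ref{thSharp} is complete.

\begin{proof}[Proof of Corollary~\ref{corRicker}]
The function $V_R$ is convex and minimal at $I_R$. If $F_R$ is nondecreasing, then $F_R(I)$ lies between $I$ and $I_R$, so (i) holds.

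For Ricker's law, $I_R=\ln R$. With $\zeta=I-\ln R$, inequality~\eqref{entropy} becomes
\[
(\ln R)\,(e^{-\zeta}-1+\zeta)\le\zeta\,(1-e^{-\zeta}).
\]
For $\ln R=1$ this is $1+\zeta\le e^\zeta$, which is true for all real $\zeta$. It then holds for $\ln R<1$, because $e^{-\zeta}-1+\zeta\ge0$. For $\ln R>1$ it fails as $\zeta\to+\infty$.
\end{proof}

\section{Construction and properties of the effective Hamiltonian - proofs}\label{secTech}

\subsection{The Harnack inequality - proof of Lemma~\ref{lemHarnack}}

Let $G:=\sum_{j\ge1}\mathbf 1_{[\al,\au]}^{*j}$, a locally finite sum of convolution powers. The intervals $(j\al,j\au)$ overlap for large $j$, so $G$ is continuous and positive on some half-line $[\ell_1,\infty)\cap\G$, with $\ell_1>0$. Take an integer $\ell_0\ge\ell_1+2\au$.

For $|s-\ell_0|\le\au$, the number $j$ of factors in~\eqref{lineage} is at least $2$ and is bounded. Up to constants depending on $L$, we may therefore replace $\kappa$ by $1$. Writing $\tau=s_j$ and $a=a_j$, the expansion becomes
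\[
\int_{[-\au,0)}\beta(\tau)\int_{\al}^{\au}\mathbf 1_{\tau+a\ge0}\,G(s-\tau-a)\,da\,d\tau .
\]
Here the argument of $G$ lies in $[\ell_1,\ell_0+\au]$, where $G$ is between two positive constants. The first claim follows, with
\[
\mathfrak m(\beta):=\int_{[-\au,0)}\beta(\tau)\int_{\al}^{\au}\mathbf 1_{\tau+a\ge0}\,da\,d\tau .
\]
The second one is obtained by moving the origin of time to $s-\ell_0$.

\subsection{The positive solution - proof of Proposition~\ref{propQ}}

\paragraph{A contraction.}
Let $\mathcal X$ be the Banach space of bounded Borel functions on $[-\au,0)$ modulo constants, with the norm $\|f\|=\sup f-\inf f$. For $j\in\Z$, let $\mathcal K_j$ be the linear map which sends the history at time $j\ell_0$ to the history at time $(j+1)\ell_0$. Set $\cT_j(f):=\ln\mathcal K_j(e^f)$.

By Lemma~\ref{lemHarnack}, $\cT_j$ maps $\mathcal X$ into a fixed ball. Its differential $g\mapsto\mathcal K_j(e^fg)/\mathcal K_j(e^f)$ preserves constants, and for $g\ge0$ it is bounded from below by $C^{-2}\mathfrak m(e^fg)/\mathfrak m(e^f)$. Applying this to $g-\inf g$ and to $\sup g-g$, we see that it has norm at most $\vartheta:=1-C^{-2}<1$ on $\mathcal X$.

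Hence $(f_j)\mapsto(\cT_{j-1}(f_{j-1}))$ is a contraction of $\ell^\infty(\Z;\mathcal X)$. Its fixed point defines a positive solution on $\G$, up to a multiplicative constant. Conversely, by Lemma~\ref{lemHarnack}, every positive locally bounded solution on $\G$ gives a fixed point. This proves the existence and uniqueness of $Q$.

\paragraph{Dependence on the parameters.}
By~\eqref{lineage}, each value of $\cT_j(f)$ has the form $\ln\int e^Z$. The integral is over lineages, for a measure independent of $(f,\omega,y,p)$. The exponent $Z$ is the sum of one value of $f$ and of a bounded number of terms $\ln(\hM(p)k(a,y,\theta_s\omega))$.

The derivatives of $Z\mapsto\ln\int e^Z$ are cumulants. So each of them is a bounded multilinear form for the supremum norm, uniformly in $Z$. It follows that the derivatives of $\cT_j$ in $(f,y,p)$ are bounded uniformly in $j$, $f$, $\omega$, $y$, for bounded $p$. It also follows that, when $\omega$ is replaced by $\omega'$, the map $\cT_j$ and its first derivatives change by at most $C\delta_j$, where
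\[
\delta_j:=\sup\big\{|\omega(s)-\omega'(s)|:\ j\ell_0-\au\le s\le(j+1)\ell_0\big\}.
\]

By the implicit function theorem, the fixed point is smooth in $(y,p)$, with bounded derivatives. Denote by a dot one derivative in $(y,p)$, and by a prime the quantities attached to $\omega'$. From $f_{j+1}=\cT_j(f_j)$ and $\dot f_{j+1}=D\cT_j(f_j)\dot f_j+\dot\cT_j(f_j)$, we obtain
\begin{align*}
\|f_{j+1}-f'_{j+1}\|&\le\vartheta\|f_j-f'_j\|+C\delta_j,\\
\|\dot f_{j+1}-\dot f'_{j+1}\|&\le\vartheta\|\dot f_j-\dot f'_j\|+C\|f_j-f'_j\|+C\delta_j .
\end{align*}
Consequently
\[
\|f_0-f_0'\|+\|\dot f_0-\dot f_0'\|\le C\sum_{j<0}|j|\,\vartheta^{|j|}\delta_j .
\]

Finally, for fixed $s\ge0$, $\ln Q(s)-\ln Q(0)$ is the difference of two expressions $\ln\int e^Z$ of the same type. They involve only $f_0$, $y$, $p$ and the restriction of $\omega$ to $[-\au,s]$. This gives the continuity of $Q(s)$ and, for $s=1$, the bounds on $h$ and~\eqref{memory}. For $s<0$ we use $Q(s;\omega)=1/Q(-s;\theta_s\omega)$.

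\subsection{Comparison - proof of Lemma~\ref{lemComp}}

We follow the classical argument for semi-convex solutions~\cite[Section 3.3]{Evans}. Set
\[
w:=u_1-u_2,\qquad X_i(t,y):=\nabla_p\cH(\nu_t;y,\nabla u_i(t,y)).
\]
By convexity, almost everywhere,
\[
X_2\cdot\nabla w\le\D_tw\le X_1\cdot\nabla w .
\]

The field $X_1$ is bounded, and $\operatorname{div}X_1\ge-C$ in the sense of distributions. Indeed, this holds uniformly when $u_1$ is mollified in $y$, because $D^2_p\cH$ is bounded and nonnegative and $D^2u_1\ge-C$. For a constant $\lambda$, we test the right inequality against $\mathbf 1_{w>\lambda}\,e^{-|y|}$ and get
\[
\frac d{dt}\int(w-\lambda)^+e^{-|y|}dy\le C\int(w-\lambda)^+e^{-|y|}dy .
\]
So the property $w\le\lambda$ is preserved forward in time.

If $u_2$ is classical, the flow of $-X_2$ is bi-Lipschitz. By the left inequality, $w$ is nondecreasing along almost every trajectory, hence along all of them by continuity. So $\sup_y w$ is also nondecreasing.

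\subsection{The zero set - proof of Lemma~\ref{lemZero}}

Let $p=\nabla u(t,y)$ exist, with $t\le T$. Semi-convexity gives
\[
0\ge u(t,y+z)\ge u(t,y)+p\cdot z-\tfrac12C_T|z|^2\qquad\text{for all }z,
\]
whence $|p|^2\le2C_T|u(t,y)|$. We insert this in the equation and use Corollary~\ref{corH}. For $t<t'\le T$ we obtain
\[
0\le u(t',y)-u(t,y)-\int_t^{t'}\cH(\nu_\tau;y,0)\,d\tau\le C_T\int_t^{t'}|u(\tau,y)|\,d\tau,
\]
first for a.e. $y$, and then for all $y$ by continuity. This contains~\eqref{stay}.

The functions $\cH(\nu_\tau;\cdot,0)$ are uniformly Lipschitz continuous. Hence almost every $t>0$ is a Lebesgue point of $\tau\mapsto\cH(\nu_\tau;y,0)$ for all $y$ at once. At such a time, let $u(t,y)=0$. The inequalities above show that $u(\cdot,y)$ is differentiable at $t$, with derivative $\cH(\nu_t;y,0)$. Since $u(\cdot,y)$ is maximal at $t$, this derivative vanishes.

\begin{thebibliography}{99}\small

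\bibitem{BMP} G. Barles, S. Mirrahimi, and B. Perthame. Concentration in Lotka-Volterra parabolic or integral equations: a general convergence result. \emph{Methods Appl. Anal.}, 16, 2009.

\bibitem{CL} V. Calvez and K.-Y. Lam. Uniqueness of the viscosity solution of a constrained Hamilton-Jacobi equation. \emph{Calc. Var. Partial Differential Equations}, 59, 2020. arXiv:1809.05317.

\bibitem{CCP} J. A. Carrillo, S. Cuadrado, and B. Perthame. Adaptive dynamics via Hamilton-Jacobi approach and entropy methods for a juvenile-adult model. \emph{Math. Biosci.}, 205, 2007.

\bibitem{CJ} N. Champagnat and P.-E. Jabin. The evolutionary limit for models of populations interacting competitively via several resources. \emph{J. Differential Equations}, 251, 2011. arXiv:1006.0803.

\bibitem{DL} U. Dieckmann and R. Law. The dynamical theory of coevolution: a derivation from stochastic ecological processes. \emph{J. Math. Biol.}, 34, 1996.

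\bibitem{DJMP} O. Diekmann, P.-E. Jabin, S. Mischler, and B. Perthame. The dynamics of adaptation: an illuminating example and a Hamilton-Jacobi approach. \emph{Theor. Popul. Biol.}, 67, 2005.

\bibitem{DMM} M. Durinx, J. A. J. Metz, and G. Mesz\'ena. Adaptive dynamics for physiologically structured population models. \emph{J. Math. Biol.}, 56, 2008.

\bibitem{Evans} L. C. Evans. \emph{Partial Differential Equations}. American Mathematical Society, 1998.

\bibitem{FG} M. E. Fisher and B. S. Goh. Stability results for delayed-recruitment models in population dynamics. \emph{J. Math. Biol.}, 19, 1984.

\bibitem{Inaba} H. Inaba. Weak ergodicity of population evolution processes. \emph{Math. Biosci.}, 96, 1989.

\bibitem{LLP} K.-Y. Lam, Y. Lou, and B. Perthame. A Hamilton-Jacobi approach to evolution of dispersal. \emph{Comm. Partial Differential Equations}, 48, 2023.

\bibitem{LG} S. A. Levin and C. P. Goodyear. Analysis of an age-structured fishery model. \emph{J. Math. Biol.}, 9, 1980.

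\bibitem{LMP} A. Lorz, S. Mirrahimi, and B. Perthame. Dirac mass dynamics in multidimensional nonlocal parabolic equations. \emph{Comm. Partial Differential Equations}, 36, 2011.

\bibitem{MMW} P. Magal, C. C. McCluskey, and G. F. Webb. Lyapunov functional and global asymptotic stability for an infection-age model. \emph{Appl. Anal.}, 89, 2010.

\bibitem{MR} P. Magal and S. Ruan. Center manifolds for semilinear equations with non-dense domain and applications to Hopf bifurcation in age structured models. \emph{Mem. Amer. Math. Soc.}, 202, 2009.

\bibitem{MT} S. M\'el\'eard and V. C. Tran. Trait substitution sequence process and canonical equation for age-structured populations. \emph{J. Math. Biol.}, 58, 2009.

\bibitem{MMD} J. A. J. Metz, S. D. Mylius, and O. Diekmann. When does evolution optimize? \emph{Evol. Ecol. Res.}, 10, 2008.

\bibitem{MNG} J. A. J. Metz, R. M. Nisbet, and S. A. H. Geritz. How should we define `fitness' for general ecological scenarios? \emph{Trends Ecol. Evol.}, 7, 1992.

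\bibitem{MPS} S. Mirrahimi, B. Perthame, and P. E. Souganidis. Time fluctuations in a population model of adaptive dynamics. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 32, 2015.

\bibitem{MD} S. D. Mylius and O. Diekmann. On evolutionarily stable life histories, optimization and the need to be specific about density dependence. \emph{Oikos}, 74, 1995.

\bibitem{NP} S. Nordmann and B. Perthame. Dynamics of concentration in a population structured by age and a phenotypic trait with mutations. Convergence of the corrector. arXiv:2001.04323, 2020.

\bibitem{NPT} S. Nordmann, B. Perthame, and C. Taing. Dynamics of concentration in a population model structured by age and a phenotypical trait. \emph{Acta Appl. Math.}, 155, 2018.

\bibitem{PB} B. Perthame and G. Barles. Dirac concentrations in Lotka-Volterra parabolic PDEs. \emph{Indiana Univ. Math. J.}, 57, 2008.

\bibitem{Ricker} W. E. Ricker. Stock and recruitment. \emph{J. Fish. Res. Board Can.}, 11, 1954.

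\bibitem{Ruelle} D. Ruelle. Analyticity properties of the characteristic exponents of random matrix products. \emph{Adv. Math.}, 32, 1979.

\bibitem{VDM} T. J. M. Van Dooren and J. A. J. Metz. Delayed maturation in temporally structured populations with non-equilibrium dynamics. \emph{J. Evol. Biol.}, 11, 1998.

\bibitem{Webb} G. F. Webb. \emph{Theory of Nonlinear Age-Dependent Population Dynamics}. Marcel Dekker, 1985.

\end{thebibliography}
\end{document}
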